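\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\Tplz}{\mathcal{T}}
\newcommand{\Cpct}{\mathcal{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oN}{{\underline{N}}}
\newcommand{\Tpn}[1]{\Tplz^{\otimes #1}}
\newcommand{\qcpN}{\mathbb{P}^N(\Tplz)}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Free coverings by Toeplitz cubes]
{Free coverings by Toeplitz cubes and\\ the rigidity of quantum projective spaces}
\author{Claude}
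\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We glue $N+1$ copies of the $N$th tensor power of the Toeplitz algebra in the
pattern of the complex projective space, allowing arbitrary gluing
isomorphisms. We prove that the components form a covering with a free
lattice if and only if the cocycle condition holds, and we classify all
C*-algebras obtained in this way up to isomorphism and Morita equivalence.
For $N\neq2$ there are exactly $\lfloor (N+3)/2\rfloor$ of them, and the
quantum projective space of Hajac, Kaygun and Zieli\'nski is the only finite
one. For $N=2$ they correspond to oriented three-webs on the torus, and there
are continuum many.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}

The complex projective space of dimension $N$ is a union of $N+1$ polydiscs.
Hajac, Kaygun and Zieli\'nski \cite{HKZ} replaced each polydisc by the
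Toeplitz cube $\Tpn{N}$ and kept the classical transition formulas. Their
main theorem \cite[Thm.~3.5]{HKZ} says that the resulting covering of the
C*-algebra $C(\qcpN)$ generates a free distributive lattice of ideals.

That theorem concerns one choice of gluing maps. Already for $N=1$ the choice
matters, because two quantum discs can be glued into either the mirror
quantum sphere or the generic Podle\'s sphere, and these are not Morita
equivalent \cite{HMS}. It is conjectured in \cite[Sect.~2]{HKZ} that changing
the gluing maps produces inequivalent quantum spaces for $N>1$ too.

Thus two questions arise: for which gluing maps is the freeness theorem true,
and which C*-algebras satisfy its conclusion? We answer both without
assuming that the maps are equivariant, algebraic or smooth. The second
answer resembles the situation in synthetic projective geometry. There are
many exotic planes, whereas in higher dimensions the incidence structure
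forces the standard coordinates. Earlier work is discussed further in the
last section.

\subsection{Main results}

A \emph{gluing} $\Psi$ is any family of isomorphisms put in place of the maps
$\Psi_{ij}$ of \cite{HKZ}. It defines a multipullback
$A_\Psi\subseteq\prod_{i=0}^N\Tpn{N}$ with coordinate maps $\pi_i$. The
cocycle condition is that of Calow and Matthes \cite{CM}, recalled in
Section~\ref{sec:gluing}. An ideal is \emph{compact} if its primitive
spectrum is compact.

\medskip\noindent{\bf Theorem~\ref{mainfree}.}
{\em A gluing $\Psi$ satisfies the cocycle condition if and only if all
$\pi_i$ are surjective and their kernels generate a free distributive
lattice. This lattice then consists of exactly the proper compact ideals of
$A_\Psi$. For $N\geq2$, every C*-algebra covered by $N+1$ copies of $\Tpn{N}$
with compact kernels generating a free lattice arises in this way.}

\medskip
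We call such gluings \emph{free}. Their complete invariant is a \emph{web},
which is a system of $N+1$ oriented circle foliations of the character space.
Changing $m$ signs in the formulas of \cite{HKZ} gives explicit free gluings
with algebras $A^N_m$, where $A^N_0=C(\qcpN)$.

\medskip\noindent{\bf Theorem~\ref{mainclass}.}
{\em The algebras of two free gluings are Morita equivalent if and only if
they are isomorphic, if and only if their webs are isomorphic. Every web
occurs. For $N\neq2$, the algebras $A^N_m$, $0\leq m\leq(N+1)/2$, form a
complete list without repetitions, and $C(\qcpN)$ is the only finite one.
For $N=2$ there are continuum many classes, even among finite algebras.}

\medskip
In particular, the conjecture of \cite{HKZ} holds for every $N$. Moreover,
for $N\neq 2$, freeness and finiteness together characterize $C(\qcpN)$ among
all gluings.

\subsection{Notation and conventions}

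Throughout, $N\geq1$ and $\oN:=\{0,\ldots,N\}$. Ideals are closed and
two-sided, homomorphisms preserve adjoints, and tensor products are spatial.
Compact spaces need not be Hausdorff. We write $\TT$ for the unit circle,
$z$ for the unilateral shift generating the Toeplitz algebra $\Tplz$, and
$e:=1-zz^*$. The compact operators are denoted by $\Cpct$, and the symbol map
identifies $\Tplz/\Cpct$ with $C(\TT)$, sending $z$ to the coordinate $u$.
A unital C*-algebra is \emph{finite} if all its isometries are unitary.

\section{Preliminaries}

\subsection{Coverings and free lattices}

For a locally closed set $F\subseteq\Prim A$, let $A(F)$ be the corresponding
subquotient of $A$. It is a quotient when $F$ is closed, and we speak of
quotient maps as restrictions. The ideals of $A$ form a distributive lattice.
Hence the \emph{Chinese remainder theorem} holds: elements $a_i\in A(F_i)$,
given on finitely many closed sets and agreeing on their pairwise
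intersections, are restrictions of one element of $A$ (see
\cite[Lem.~2.4]{HNPSZ}).

A \emph{covering} of $A$ is a finite family of surjections $\pi_i$ from $A$
whose kernels intersect to zero. We always write $J_i:=\ker\pi_i$ and
$F_i:=\{P\in\Prim A\mid P\supseteq J_i\}$. The \emph{type} of a point $P$ is
the set $\{i\mid P\in F_i\}$.

\begin{lemma}\label{types}
Ideals $J_0,\ldots,J_N$ freely generate a distributive lattice if and only if
every set $\emptyset\neq I\subsetneq\oN$ is the type of a point.
\end{lemma}
\begin{proof}
If the lattice is free, then
$\bigcap_{i\in I}F_i\not\subseteq\bigcup_{k\notin I}F_k$, which gives a point
of type $I$. Conversely, two distinct elements of the free distributive
lattice are separated by a homomorphism to $\{0,1\}$, necessarily
non-constant on the generators. Each such homomorphism is realized by
testing containment in a primitive ideal of the appropriate type.
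\end{proof}

\subsection{The spectrum of a Toeplitz cube}

Put $\Pi:=\Prim\Tplz=\TT\sqcup\{*\}$. Here $\TT$ is closed and the point $*$
is dense. The spectrum of $C(\TT^m)\otimes\Tpn{r}$ is $\TT^m\times\Pi^r$. For
$S\subseteq\{1,\ldots,r\}$, the \emph{stratum} $Y_S$ consists of the points
whose coordinates in $\Pi^r$ equal $*$ exactly on $S$. It is a torus, and its
closure $\bigcup_{S'\subseteq S}Y_{S'}$ is called a \emph{face}. The number
$|S|$ is the \emph{rank} of the stratum, of its points and of its face. Faces
of rank $r-1$ are \emph{facets}. The closure of a point of rank $s$ is
homeomorphic to $\Pi^s$.

\begin{lemma}\label{cube}
An open subset of $\TT^m\times\Pi^r$ is compact if and only if it is a union
of strata. Homeomorphisms between such spaces preserve strata and ranks. Up
to a permutation of coordinates, every homeomorphism of $\Pi^n$ is a product
$h_1\times\cdots\times h_n$ of homeomorphisms of $\Pi$.
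\end{lemma}
\begin{proof}
Unions of strata are compact. Let $U$ be compact and open, and suppose that
it meets $Y_S$. Choose a minimal $S'\subseteq S$ such that $U$ meets
$Y_{S'}$. Then $U\cap Y_{S'}=U\cap\overline{Y_{S'}}$ is a non-empty compact
open subset of a torus, so it equals $Y_{S'}$. The closure of every point of
$Y_S$ meets $Y_{S'}$, whence $Y_S\subseteq U$.

Thus the strata are the atoms of the Boolean algebra generated by the compact
open sets. A homeomorphism preserves them and their ordering by closure, so
it acts on the sets $S$ by a bijection of indices. Finally, let $h$ preserve
each stratum of $\Pi^n$. Let $P_k(t)$ have $k$th coordinate $t\in\TT$ and all
other coordinates $*$. Define $h_k$ by $h(P_k(t))=P_k(h_k(t))$ and
$h_k(*)=*$. A point lies in the closure of $P_k(t)$ exactly when its $k$th
coordinate is $t$. Hence $h=h_1\times\cdots\times h_n$.
\end{proof}

\subsection{Extensions}

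Let $Y$ be a torus and $B:=C(Y)\otimes\Cpct$. Write $q\colon M(B)\to Q(B)$
for the quotient map from the multiplier algebra onto the corona algebra. Two
homomorphisms $D\to Q(B)$ are \emph{equivalent} if they are conjugate by
$q(U)$ for a unitary $U\in M(B)$. A homomorphism $\tau\colon D\to Q(B)$ is
\emph{full} if $\tau(d)$ generates $Q(B)$ as an ideal whenever $d\neq0$.

We use the following absorption theorem: \emph{if $D$ is separable, unital
and nuclear, $\tau$ is unital and full, and $\rho$ lifts to a unital
homomorphism $D\to M(B)$, then $\tau\oplus\rho$ is equivalent to $\tau$.}
Indeed, $B$ has the corona factorization property \cite[Thm.~2.2]{Ng}, so
full extensions by $B$ are purely large \cite{KN}, and the unital theorem of
Elliott and Kucerovsky \cite{EK} applies. (See \cite[Sect.~1]{Gabe} for these
statements. Absorption for such $B$ goes back to \cite{PPV}.)

\begin{lemma}\label{unique}
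Let $D$ be a separable unital type I C*-algebra with a character $\chi$ and
with free K-groups. Two unital full homomorphisms
$\tau_1,\tau_2\colon D\to Q(B)$ that agree on K-theory are equivalent.
\end{lemma}
\begin{proof}
By the universal coefficient theorem \cite{RS}, a class in
$\operatorname{Ext}(D,B)$ is determined by its boundary maps. Hence
$\tau_1\oplus\rho_1$ is equivalent to $\tau_2\oplus\rho_2$ for some $\rho_i$
that lift to possibly non-unital homomorphisms into $M(B)$. For a
homomorphism $\rho$, put $\rho^\chi(d):=\rho(d)+\chi(d)(1-\rho(1))$. This
operation commutes with unitary conjugation, and
$(\tau_i\oplus\rho_i)^\chi=\tau_i\oplus\rho_i^\chi$. Each $\rho_i^\chi$ lifts
to a unital homomorphism, so it is absorbed by $\tau_i$.
\end{proof}

We also record an elementary fact.

\begin{lemma}\label{degree}
An automorphism of $C(\TT)\otimes\Cpct$ acts on $K_1\cong\ZZ$ by the degree
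of the homeomorphism that it induces on $\TT$.
\end{lemma}
\begin{proof}
This is clear for automorphisms of the first factor, so we may assume that
the automorphism is $C(\TT)$-linear. It sends $1\otimes e$ to a field of
rank-one projections. That field is equivalent to $1\otimes e$ because
complex line bundles over $\TT$ are trivial. Hence the generator
$[1+(u-1)\otimes e]$ is fixed.
\end{proof}

\section{The multipullback C*-algebra of an arbitrary gluing}
\label{sec:gluing}

For $i\in\oN$, let $B_i$ be a copy of $\Tpn{N}$ with its factors labelled, in
increasing order, by $\oN\setminus\{i\}$. Let $z_{ij}$ be the shift in the
factor $j$, and let $K^i_j$ be the ideal generated by $1-z_{ij}z_{ij}^*$.
Thus $B_i/K^i_j\cong C(\TT)\otimes\Tpn{(N-1)}$. We put $z_{ii}:=1$.

\begin{dfn}
A \emph{gluing} is a family of isomorphisms
$\Psi_{ij}\colon B_j/K^j_i\to B_i/K^i_j$, $i\neq j$, with
$\Psi_{ji}=\Psi_{ij}^{-1}$. Its C*-algebra is
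\[
A_\Psi:=\Big\{(b_i)_i\in\prod_{i\in\oN}B_i\;\Big|\;
b_i+K^i_j=\Psi_{ij}(b_j+K^j_i)\text{ for all }i\neq j\Big\},
\]
and $\pi_i\colon A_\Psi\to B_i$ are the coordinate maps.
\end{dfn}

The \emph{cocycle condition} requires, for all distinct $i,j,k$, that
\begin{enumerate}
\item[(C1)] $\Psi_{ij}$ maps the image of $K^j_k$ onto the image of $K^i_k$;
\item[(C2)] the maps $B_k/(K^k_i+K^k_j)\to B_i/(K^i_j+K^i_k)$ induced by
$\Psi_{ij}\circ\Psi_{jk}$ and by $\Psi_{ik}$ coincide.
\end{enumerate}
Under this condition, every compatible family $(b_i)_{i\in I}$,
$I\subseteq\oN$, extends to an element of $A_\Psi$ \cite[Prop.~9]{CM} (see
also \cite[Prop.~3.1]{HKZ}).

Our basic examples depend on a vector $\eps\in\{\pm1\}^{N+1}$. Since $z_{ij}$
is a central unitary modulo $K^i_j$, we can define homomorphisms by
\begin{equation}\label{model}
\Psi^\eps_{ij}(z_{jk}):=z_{ik}\,z_{ij}^{-\eps_j\eps_k},\qquad k\in\oN.
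\end{equation}
In the appropriate quotients we have
\[
\Psi^\eps_{ij}\Psi^\eps_{jk}(z_{kl})
=z_{il}z_{ij}^{-\eps_j\eps_l}
\big(z_{ik}z_{ij}^{-\eps_j\eps_k}\big)^{-\eps_k\eps_l}
=z_{il}z_{ik}^{-\eps_k\eps_l}.
\]
For $k=i$ this shows that $\Psi^\eps$ is a gluing, and for $k\neq i$ it gives
(C2). Condition (C1) holds because $\Psi^\eps_{ij}$ sends $1-z_{jk}z_{jk}^*$
to $1-z_{ik}z_{ik}^*$. Up to isomorphism, $A_{\Psi^\eps}$ depends only on $N$
and the number $m$ of negative signs, and we denote it by $A^N_m$. As
$\Psi^{-\eps}=\Psi^\eps$, we may take $m\leq(N+1)/2$. For $m=0$,
formula~\eqref{model} is the gluing of \cite[Def.~2.2]{HKZ}.

\begin{lemma}\label{finite}
For $0\leq m\leq(N+1)/2$, the algebra $A^N_m$ is finite if and only if $m=0$.
\end{lemma}
\begin{proof}
If $\eps_k=-\eps_l$, then \eqref{model} shows that $(z_{ik}z_{il})_{i\in\oN}$
belongs to $A_{\Psi^\eps}$. It is a non-unitary isometry. On the other hand,
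$A^N_0$ is the fixed-point algebra of the diagonal circle action on
$\Tpn{(N+1)}/\Cpct^{\otimes(N+1)}$ \cite[Thm.~2.3 and Sect.~3]{HNPSZ}. By
averaging, its elements lift to invariant operators on
$\ell^2(\mathbb{N}^{N+1})$. These preserve the finite-dimensional subspaces
of given total degree. Hence $A^N_0$ embeds unitally in an algebra
$\prod_nM_{d_n}(\mathbb{C})/\bigoplus_nM_{d_n}(\mathbb{C})$, which is finite.
\end{proof}

\section{Freeness of the covering is equivalent to the cocycle condition}

Call a C*-algebra \emph{cubical} if it has a covering
$\pi_i\colon A\to\Tpn{n_i}$ with compact kernels. Such an algebra is
separable, and it is unital by the Chinese remainder theorem. We first show
that the stratifications of its cubes fit together.

\begin{lemma}\label{strata}
For a cubical algebra $A$, the strata of the cubes $F_i$ partition
$\Prim A$. An open subset of $\Prim A$ is compact if and only if it is a
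union of strata.
\end{lemma}
\begin{proof}
The set $F_i\setminus F_j$ is closed in $\Prim J_j$, so it is compact. By
Lemma~\ref{cube}, $G:=F_i\cap F_j$ is a union of faces of $F_i$, and likewise
of $F_j$. If $C\subseteq G$ is a union of faces of $F_i$, then $G\setminus C$
is compact. Hence $F_j\setminus C=(F_j\setminus G)\cup(G\setminus C)$ is
compact, so $C$ is a union of faces of $F_j$. Taking differences, we see that
each stratum of $F_i$ in $G$ is a union of strata of $F_j$. By symmetry, the
two stratifications of $G$ agree. The last claim follows by intersecting with
each $F_i$.
\end{proof}

The next lemma does not assume the cocycle condition.

\begin{lemma}\label{surj}
If all $\pi_i\colon A_\Psi\to B_i$ are surjective, then their kernels are
compact.
\end{lemma}
\begin{proof}
Put $A:=A_\Psi$, and let $G_{ij}\subseteq F_i$ be the facet defined by
$K^i_j$. The surjections of $A$ onto $B_i/K^i_j$ and $B_j/K^j_i$ differ by
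$\Psi_{ij}$. Hence $G_{ij}=G_{ji}$, and $A$ consists of all tuples
$b_i\in A(F_i)$ such that $b_i$ and $b_j$ agree on $G_{ij}$. By
Lemma~\ref{cube}, the cubes $F_i$ and $F_j$ have the same faces inside
$G_{ij}$.

Consider the pairs $(i,C)$, where $C$ is a face of $F_i$, modulo the
equivalence relation generated by $(i,C)\sim(j,C)$ for $C\subseteq G_{ij}$.
Note that $(i,C)\sim(j,C)$ implies $(i,C')\sim(j,C')$ for all faces
$C'\subseteq C$. Let $L$ be a set of classes closed under passing to smaller
faces. A \emph{section} over $L$ is a family $a_{[i,C]}\in A(C)$,
$[i,C]\in L$, compatible with restriction to smaller faces. By the first
paragraph, sections over the set of all classes are the elements of $A$.

Every section extends to all classes. Indeed, take $[i,C]\notin L$ with $C$
of minimal rank. The elements $a_{[i,C']}$, $C'\subsetneq C$, agree on
pairwise intersections, which are again faces. Therefore they are
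restrictions of an element of $A(C)$. We adjoin it to the section and repeat.

Now let $L_i$ be the set of all classes $[i,C]$ with $i$ fixed. Let $H$ be
the union of the faces $C$ of $F_i$ with $[i,C]\in L_j$, so that
$H\subseteq F_i\cap F_j$. If $b\in A(F_i)$ vanishes on $H$, then $b$ over
$L_i$ and $0$ over $L_j$ define a section over $L_i\cup L_j$. Thus
$b\in\pi_i(J_j)$, and $b$ vanishes on $F_i\cap F_j$. It follows that
$F_i\cap F_j=H$. Consequently, $\Prim J_j=\bigcup_i(F_i\setminus F_j)$ is a
finite union of tori.
\end{proof}

Next, we show that freeness determines how the cubes overlap.

\begin{lemma}\label{facets}
Let $N\geq2$, and let $\pi_i\colon A\to\Tpn{N}$, $i\in\oN$, be a covering
whose kernels are compact and generate a free lattice. Then, for each $i$,
the sets $F_i\cap F_j$, $j\neq i$, are the $N$ facets of $F_i$.
\end{lemma}
\begin{proof}
Each stratum $Y_S$ of $F_i$ is contained in $F_j$ or disjoint from it. Put
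\[
\gamma(S):=\{j\mid Y_S\cap F_j=\emptyset\}\subseteq\oN\setminus\{i\}.
\]
As the $F_j$ are closed, $\gamma$ preserves inclusions. By
Lemma~\ref{types}, every non-empty subset of $\oN\setminus\{i\}$ is a value
of $\gamma$. Since $N\geq2$, the same lemma shows that every $F_i\cap F_j$ is
non-empty. Being a union of faces, it contains $Y_\emptyset$, so
$\gamma(\emptyset)=\emptyset$. Thus $\gamma$ is an order-preserving bijection
between two Boolean lattices with $N$ atoms. They have equally many
comparable pairs, so $\gamma$ is an order isomorphism. Hence it comes from a
bijection of atoms, which is the claim.
\end{proof}

These lemmas give our first main result.

\begin{thm}\label{mainfree}
For any gluing $\Psi$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Psi$ satisfies the cocycle condition;
\item[(b)] all $\pi_i$ are surjective, and their kernels generate a free
distributive lattice.
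\end{enumerate}
In this case, the lattice consists of exactly the proper compact ideals of
$A_\Psi$. Furthermore, for $N\geq2$, every C*-algebra with a covering as in
Lemma~\ref{facets} is isomorphic to $A_\Psi$ for such a gluing.
\end{thm}
\begin{proof}
Assume (a). Extending compatible families with one or two members shows that
$\pi_i$ is surjective and $\pi_i(J_j)=K^i_j$. Hence, for $i\in I$, the set
$X_I$ of points of type $I$ is the stratum $Y_{\oN\setminus I}$ of $F_i$. It
is non-empty, so Lemma~\ref{types} gives (b).

By Lemmas~\ref{strata} and~\ref{surj}, compact ideals correspond to open
unions $U$ of the strata $X_I$. Every ideal in the lattice gives such a set
$U$, and this set misses $X_\oN$. Conversely, an open set containing $X_I$
contains $X_{I'}$ for all $\emptyset\neq I'\subseteq I$. So a proper $U$
misses $X_\oN$, and its ideal is
\[
\sum_{X_I\subseteq U}\ \bigcap_{k\notin I}J_k.
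\]
This belongs to the lattice, as does the empty sum $0=\bigcap_kJ_k$.

Next, take a covering as in Lemma~\ref{facets}. That lemma labels the tensor
factors so that $\pi_i(J_j)=K^i_j$. Both $B_i/K^i_j$ and $B_j/K^j_i$ are then
identified with $A/(J_i+J_j)$, which defines a gluing $\Psi$. The Chinese
remainder theorem gives $A\cong A_\Psi$. Both ideals in (C1) are the image of
$J_k$, and all maps in (C2) are the identity of $A/(J_i+J_j+J_k)$. This
proves the last claim.

Finally, assume (b). For $N=1$, condition (a) is vacuous. For $N\geq2$,
Lemmas~\ref{surj} and~\ref{facets} show that $F_i\cap F_j$ is a facet of
$F_i$. It contains $G_{ij}$, so it equals $G_{ij}$. Thus $\pi_i(J_j)=K^i_j$
for the given labelling, and the preceding paragraph yields (a).
\end{proof}

From now on, gluings satisfying these conditions are called \emph{free}.
Three examples show that the hypotheses of the theorem are needed.

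First, surjectivity alone does not imply (a). For $N=3$, relabel the factor
$j$ of $B_i$ by the partition of $\underline{3}$ into two pairs that contains
$\{i,j\}$. This identifies all four cubes, and we glue them by identity maps.
Constant tuples show that the $\pi_i$ are surjective, but (C1) fails.

Second, freeness of the lattice alone does not imply (a). For $N=2$, the
lattice is free for every gluing. Indeed, let $\{i,j,k\}=\underline{2}$. A
compact operator in the $i$th component shows that
$J_j\cap J_k\not\subseteq J_i$. Take $c\neq0$ in the commutator ideal of
$B_j/K^j_i$, and lift $c$ to $K^j_k$ and $\Psi_{ij}(c)$ to $K^i_k$. This
gives an element of $J_k$ outside $J_i+J_j$, so Lemma~\ref{types} applies.
Yet composing $\Psi^\eps_{01}$ with $z_{02}\mapsto-z_{02}$ destroys (C2).

Third, compactness is needed in the last claim. Choose distinct characters
$\chi_I$ of $\Tpn{N}$ for the sets $I\subseteq\oN$ with $|I|\geq2$. The
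tuples with $\chi_I(b_i)=\chi_I(b_j)$ for all $i,j\in I$ form an algebra
covered by $N+1$ cubes, in which all non-empty types occur. Its character
space consists of $N+1$ tori joined at finitely many points, whereas that of
a free gluing is the single torus $X_\oN$.

\section{The oriented spectrum is a complete invariant}

Let $A$ be cubical, and let $P\in\Prim A$ have rank one. Then
$A/P\cong\Tplz$, which orients the circle $\overline{\{P\}}\setminus\{P\}$.
The orientation is intrinsic, since the Fredholm index in $\Tplz$ is minus
the winding number of the symbol. A homeomorphism between spectra of cubical
algebras preserves ranks by Lemma~\ref{cube} applied to point closures. We
call it \emph{oriented} if it preserves the orientations of all these
circles. We will lift oriented homeomorphisms to isomorphisms one stratum at
a time. The step is provided by the following lemma.

\begin{lemma}\label{lift}
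Let $Y$ be a torus, $r\geq1$, and $D:=\Tpn{r}/\Cpct^{\otimes r}$. Let
$\alpha$ be a $C(Y)$-linear automorphism of $C(Y)\otimes D$. Suppose that
$\alpha$ preserves each stratum and acts trivially on the K-theory of the
quotient $C(Y\times\TT^r)$. Then $\alpha$ lifts to a $C(Y)$-linear
automorphism of $C(Y)\otimes\Tpn{r}$.
\end{lemma}
\begin{proof}
Put $\iota(d):=1\otimes d$. We first show that $\alpha\iota$ and $\iota$
agree on $K_*(D)$. The automorphism $\alpha$ acts on the subquotients
\[
E_s:=C(Y)\otimes\Cpct^{\otimes s}\otimes C(\TT^{r-s}),\qquad 0\leq s<r,
\]
and, for $s+1<r$, on the extensions
\[
0\longrightarrow E_{s+1}\longrightarrow
C(Y)\otimes\Cpct^{\otimes s}\otimes\Tplz\otimes C(\TT^{r-s-1})
\longrightarrow E_s\longrightarrow0.
\]
Since $[e]=[1]-[zz^*]=0$ in $K_0(\Tplz)$, the inclusion $\Cpct\to\Tplz$ is
KK-trivial. Hence the boundary maps $K_*(E_s)\to K_{*+1}(E_{s+1})$ are
surjective. By naturality and induction, $\alpha$ acts trivially on the
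K-theory of the ideal $E_{r-1}$.

We have $K_0(\Tpn{r})=\ZZ[1]$ and $K_1(\Tpn{r})=0$. The six-term sequence
shows that $K_0(D)=\ZZ[1]$ and that the Fredholm index identifies $K_1(D)$
with $\ZZ$. The latter group is therefore generated by the image $v$ of the
isometry $1+e^{\otimes(r-1)}\otimes(z-1)$. As $\iota(v)-1\in E_{r-1}$ and
$\alpha(1)=1$, we obtain $(\alpha\iota)_*=\iota_*$.

Now put $B:=C(Y)\otimes\Cpct^{\otimes r}$, and regard $C(Y)\otimes\Tpn{r}$ as
a subalgebra of $M(B)$. The induced embedding
$\tau\colon C(Y)\otimes D\to Q(B)$ factors unitally through
$C(Y,\mathcal{Q})$, where $\mathcal{Q}$ is the Calkin algebra. Being
$C(Y)$-linear, $\alpha$ acts by automorphisms on the fibres $D$. So, for
$d\neq0$, both $\iota(d)$ and $\alpha\iota(d)$ are nowhere vanishing
functions on $Y$. Since $\mathcal{Q}$ is simple, each of them generates
$C(Y,\mathcal{Q})$ as an ideal. Thus $\tau\iota$ and $\tau\alpha\iota$ are
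unital and full.

Lemma~\ref{unique} gives a unitary $U\in M(B)$ with
$\Ad q(U)\circ\tau\iota=\tau\alpha\iota$. Since $C(Y)$ is central in $M(B)$
and fixed by $\alpha$, we get $\Ad q(U)\circ\tau=\tau\alpha$. Hence $\Ad U$
restricts to an automorphism of
$q^{-1}(\operatorname{im}\tau)=C(Y)\otimes\Tpn{r}$. This is the desired lift.
\end{proof}

\begin{prop}\label{spectrum}
Let $A$ and $A'$ be cubical. Every oriented homeomorphism
$h\colon\Prim A\to\Prim A'$ is induced by an isomorphism $A\to A'$. If $A$
and $A'$ are Morita equivalent, then such a homeomorphism exists.
\end{prop}
\begin{proof}
We add the strata in order of increasing rank, starting from $G=\emptyset$.
Suppose that $G$ is a closed union of strata and that an isomorphism
$\varphi\colon A(G)\to A'(hG)$ induces $h|_G$. Let $Y$ be the next stratum,
of rank $r$, so that
$G\cap\overline{Y}=\partial Y:=\overline{Y}\setminus Y$. Then $A(G\cup Y)$ is
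the pullback of $A(G)$ and $A(\overline{Y})$ over $A(\partial Y)$, and
similarly for $A'$. So it suffices to find an isomorphism
$A(\overline{Y})\to A'(h\overline{Y})$ that induces $h$ and agrees with
$\varphi$ on $A(\partial Y)$.

The maximal cubes $F_i$ are exactly the maximal point closures. Hence $h$
maps a maximal cube containing $Y$ onto a cube of $A'$, of the same
dimension. By Lemma~\ref{cube}, after permuting tensor factors, $h$ is given
there by $h_1\times\cdots\times h_n$. As $h$ is oriented, each $h_k|_\TT$
preserves orientation, so it is homotopic to the identity.

Use these coordinates, and identify the torus $hY$ with $Y$ through $h$. Then
both $A(\overline{Y})$ and $A'(h\overline{Y})$ become $C(Y)\otimes\Tpn{r}$,
and $h$ becomes the product of $\id_Y$ with $r$ of the maps $h_k$. For $r=0$
we take the identity. For $r\geq1$, the map $\varphi$ induces an automorphism
$\alpha$ of $A(\partial Y)=C(Y)\otimes D$ that acts as $h$ on the spectrum.
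It is $C(Y)$-linear, because a central element is determined by its scalar
values in irreducible representations. It preserves each stratum, and its
action on $Y\times\TT^r$ is homotopic to the identity. Lemma~\ref{lift} gives
a lift, which induces $h$ on $Y$ as well by $C(Y)$-linearity. This completes
the induction.

If $A$ and $A'$ are Morita equivalent, there is an isomorphism
$A\otimes\Cpct\to A'\otimes\Cpct$ \cite{BGR}. It induces a homeomorphism of
spectra and, at each point of rank one, an automorphism of
$\Tplz\otimes\Cpct$. That automorphism acts trivially on
$K_0(\Cpct\otimes\Cpct)$. The index map being an isomorphism, it acts
trivially on $K_1(C(\TT)\otimes\Cpct)$. By Lemma~\ref{degree}, the
homeomorphism is oriented.
\end{proof}

By Lemma~\ref{surj}, this proposition applies to every gluing with surjective
coordinate maps. For free gluings, we now determine all possible spectra.

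\section{Free gluings are classified by webs}

\subsection{The web of a free gluing}

\begin{dfn}
A \emph{web} of dimension $N$ is a space $X$ with continuous maps
$u_{ij}\colon X\to\TT$, for distinct $i,j\in\oN$, subject to the following
conditions.
\begin{enumerate}
\item[(W1)] For each $i$, the chart $(u_{ij})_{j\neq i}\colon X\to\TT^N$ is a
homeomorphism.
\item[(W2)] The maps $u_{ij}$ and $u_{ji}$ have the same fibres. We write
$x\sim_{ij}y$ if $x$ and $y$ lie in one fibre.
\item[(W3)] For distinct $i,j,k$, if $x\sim_{ij}y$ and $x\sim_{jk}y$, then
$x\sim_{ik}y$.
\end{enumerate}
A \emph{$k$-leaf} is a class of the intersection of all $\sim_{ij}$ with
$i,j\neq k$. In any chart $i\neq k$, the $k$-leaves are the circles parallel
to the axis $k$, so $u_{ik}$ orients them.
\begin{enumerate}
\item[(W4)] This orientation of the $k$-leaves does not depend on $i$.
\end{enumerate}
An \emph{isomorphism} of webs is a homeomorphism that, up to a permutation of
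$\oN$, preserves the relations $\sim_{ij}$ and the orientations of leaves.
\end{dfn}

For $N=2$, this is a three-web in the sense of \cite{BB}, formed by oriented
circles on a torus.

Let $\Psi$ be a free gluing, and let $X:=X_\oN$ be the character space of
$A_\Psi$. Each $x\in X$ is a character of every $B_i$, and we put
$u_{ij}(x):=x(z_{ij})$. Then (W1) holds. For $\emptyset\neq I\subseteq\oN$,
there is a unique point $p_I(x)\in X_I$ whose closure contains $x$. In a cube
$F_i$ with $i\in I$, it is obtained by replacing the coordinates outside $I$
by $*$. Hence
\[
p_I(x)=p_I(y)\quad\Longleftrightarrow\quad
u_{ij}(x)=u_{ij}(y)\ \text{ for all }j\in I\setminus\{i\}.
\]
The left side does not involve $i$, which gives (W2) and (W3). The $k$-leaves
are the circles attached to the rank-one points of $X_{\oN\setminus\{k\}}$,
and each $u_{ik}$ induces their intrinsic orientation. This gives (W4). We
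call $X$ the \emph{web of $\Psi$}.

\begin{lemma}\label{webspec}
Two free gluings have isomorphic webs if and only if there is an oriented
homeomorphism between their spectra.
\end{lemma}
\begin{proof}
A homeomorphism of spectra matches the cubes $F_i$, which are the maximal
point closures. Up to a permutation of $\oN$, it therefore preserves the sets
$X_I$ and the maps $p_I$. If it is oriented, it restricts to an isomorphism
of webs.

Conversely, let $h\colon X\to X'$ be an isomorphism of webs, and relabel so
that the permutation is trivial. Then $u'_{ij}\circ h=h_{ij}\circ u_{ij}$ for
orientation-preserving homeomorphisms $h_{ij}$ of $\TT$. Extend them to $\Pi$
by fixing $*$. The product $\prod_{j\neq i}h_{ij}$ is an oriented
homeomorphism $F_i\to F'_i$. It sends $p_I(x)$ to $p'_I(h(x))$ whenever
$i\in I$. This formula is independent of $i$, so these maps, and likewise
their inverses, glue over the finite closed coverings.
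\end{proof}

Let $\lambda_k\in H_1(X;\ZZ)$ be the class of an oriented $k$-leaf of a web.
By (W1), any $N$ of these $N+1$ classes form a basis. Hence their group of
relations is generated by a single relation
\begin{equation}\label{signs}
\eps_0\lambda_0+\cdots+\eps_N\lambda_N=0,\qquad\eps_k=\pm1.
\end{equation}
Up to permutations and an overall sign, $\eps$ is an invariant of the web.

By \eqref{model}, the web of $\Psi^\eps$ is the \emph{linear web}
\[
X=\TT^{N+1}/\TT,\qquad u_{ij}[x_0:\ldots:x_N]=(x_j/x_i)^{\eps_j}.
\]
Here $\lambda_k$ is $\eps_k$ times the class of the $k$th coordinate circle.
The classes of the coordinate circles add up to zero, so the invariant
\eqref{signs} recovers $\pm\eps$.

\subsection{Rigidity outside dimension two}

The algebraic part of the next argument is a form of the theorem of Kahn and
Kung \cite{KK} that biased expansions of complete graphs on at least four
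vertices come from groups (see also \cite{Zas}). We give a direct proof that
keeps track of the topology.

\begin{lemma}\label{rigid}
For $N\neq2$, every web is isomorphic to a linear web.
\end{lemma}
\begin{proof}
For $N=1$, a web is a circle with two orientations, and the claim is clear.
Let $N\geq3$, and fix a $0$-leaf $G$. For $x\in X$ and $j\geq1$, let $x_j$ be
the unique point of $G$ with $x_j\sim_{0j}x$. The map
$x\mapsto(x_1,\ldots,x_N)$ is a homeomorphism $X\to G^N$ sending $G$ to the
diagonal. For distinct $j,k\geq1$, condition (W3) gives
$u_{jk}(x)=f_{jk}(x_j,x_k)$. Here $f_{jk}$ is continuous, and each
$f_{jk}(a,\cdot)\colon G\to\TT$ is a homeomorphism, being the restriction of
$u_{jk}$ to a $k$-leaf.

Let $R_{jk}$ be the equivalence relation on $G^2$ whose classes are the
fibres of $f_{jk}$. Since the diagonal is a $0$-leaf,
$(a,a)\,R_{jk}\,(a',a')$ for all $a,a'$. For distinct $i,j,k\geq1$, condition
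(W3) says that
\begin{equation}\label{trans}
(a,b)\,R_{ij}\,(a',b')\ \text{ and }\ (b,c)\,R_{jk}\,(b',c')
\quad\Longrightarrow\quad(a,c)\,R_{ik}\,(a',c').
\end{equation}
Taking $c=b$, $c'=b'$ gives $R_{ij}\subseteq R_{ik}$. Taking $a=b$, $a'=b'$
gives $R_{jk}\subseteq R_{ik}$. As the indices are arbitrary, both inclusions
are equalities. Since $N\geq3$, we can pass between any two ordered pairs of
distinct indices by changing one index at a time. So all $R_{jk}$ equal one
relation $R$. By (W2), $(a,b)\,R\,(a',b')$ implies $(b,a)\,R\,(b',a')$.

Let $\Gamma$ be the group of bijections $t$ of $G$ such that
$(b,c)\,R\,(tb,tc)$ for all $b,c$. Given $a,a'\in G$, define a bijection $t$
by $(a,b)\,R\,(a',tb)$. Then $ta=a'$. Applying \eqref{trans} to
$(b,a)\,R\,(tb,a')$ and $(a,c)\,R\,(a',tc)$ shows that $t\in\Gamma$. Any
element of $\Gamma$ sending $a$ to $a'$ satisfies the relation defining $t$,
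so $\Gamma$ acts simply transitively.

Choosing a point $1\in G$, we thus make $G$ a group on which $\Gamma$ acts by
left translations. We have $f_{jk}(a,b)=f_{jk}(1,a^{-1}b)$, so $a^{-1}b$
depends continuously on $(a,b)$. Hence $G$ is a topological group
homeomorphic to a circle, and so it is isomorphic to $\TT$. With $x_0:=1$,
the relation $x\sim_{jk}y$ now reads $x_k/x_j=y_k/y_j$ for all $j\neq k$ in
$\oN$. Consequently, $u_{jk}$ is the composite of $x_k/x_j$ with a
homeomorphism of $\TT$. By (W4), its degree $\eps_k$ does not depend on $j$.
This identifies the web with the linear web of $\eps$.
\end{proof}

\subsection{Exotic planes}

In dimension two there is no triple of indices to use in \eqref{trans}, and
rigidity fails. We first show that there is no further obstruction to
realizing a web.

\begin{lemma}\label{realize}
Every web of dimension two is the web of a free gluing.
\end{lemma}
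\begin{proof}
Let $i<j$, and let $k$ be the third index. By (W2) and (W4), the transition
between the charts $(u_{ij},u_{ik})$ and $(u_{ji},u_{jk})$ has the form
$(y,w)\mapsto(g(y),f(y,w))$. Here $g$ is a homeomorphism of $\TT$, and each
$f(y,\cdot)$ is an orientation-preserving homeomorphism. The transition is
the composite of
\[
(y,w)\longmapsto\big(y,f(y,1)^{-1}f(y,w)\big)\quad\text{and}\quad
(y,w)\longmapsto\big(g(y),f(y,1)w\big).
\]
The first map acts trivially on $H_1(\TT^2;\ZZ)$, so it is homotopic to the
identity. By Lemma~\ref{lift}, it lifts to an automorphism of
$C(\TT)\otimes\Tplz$. The second lifts by $u\otimes1\mapsto g\otimes1$,
$1\otimes z\mapsto f(\cdot,1)\otimes z$. Composing the lifts gives
$\Psi_{ij}$. Condition (C1) holds because isomorphisms preserve commutator
ideals. Condition (C2) holds because the induced maps on $\TT^2$ are
transitions between charts of one space $X$.
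\end{proof}

Identify $\TT$ with $\RR/2\pi\ZZ$. Let $g\colon\TT\to\RR$ be smooth, with
$|g|<1$ and $|g'|<1$. On the torus with coordinates $(x,y)$, put
\begin{equation}\label{exotic}
u_{01}=-u_{10}=x,\qquad u_{02}=-u_{20}=y,\qquad
u_{12}=-u_{21}=y-x+g(x)\sin y.
\end{equation}
The function $u_{12}$ is an orientation-preserving diffeomorphism in $y$ and
an orientation-reversing one in $x$. This gives (W1), while (W2) and (W3) are
immediate. It also gives (W4), since $x$ and $y$ increase together along each
fibre of $u_{12}$. We denote this web by $X_g$. Its leaf classes are
$\lambda_0=(-1,-1)$, $\lambda_1=(1,0)$ and $\lambda_2=(0,1)$.

\begin{lemma}\label{many}
The webs $X_g$ fall into continuum many isomorphism classes.
\end{lemma}
\begin{proof}
For a web of dimension two and an ordering $(i,j,k)$ of its indices, define
homeomorphisms $f_a$ of $\TT$ by $u_{jk}=f_{u_{ij}}(u_{ik})$. Call a point of
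$\TT$ \emph{flat} if it has a neighbourhood $U$ such that the maps
$f_a^{-1}f_b$, $a,b\in U$, commute with one another. Up to their order and to
homeomorphisms of $\TT$, the six sets of non-flat points are invariants of
the web.

For $X_g$ and the ordering $(0,1,2)$, we claim that the non-flat set is
$\operatorname{supp}g'$. Here $f_a(y)=y-a+g(a)\sin y$. If $g$ is constant on
$U$, the maps $f_a^{-1}f_b$ are simultaneously conjugate to rotations, so
they commute. Conversely, suppose that they commute on an open set $U$. Put
\[
V_a(y):=\frac{d}{ds}\Big|_{s=0}f_a^{-1}f_{a+s}(y)
=\frac{-1+g'(a)\sin y}{1+g(a)\cos y}.
\]
Differentiating the commutation of $f_a^{-1}f_{a+s}$ and $f_b^{-1}f_{b+t}$ at
$s=t=0$ gives $V_a'V_b=V_b'V_a$. So $V_a/V_b$ is constant for $a,b\in U$.
Since $V_a(\pi)/V_a(0)=(1+g(a))/(1-g(a))$, the function $g$ is constant on
$U$, which proves the claim.

Let $\mathcal{I}$ be the family of closed middle thirds of the gaps of the
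Cantor set in $[0,1]\subset\RR/2\pi\ZZ$. It is ordered like the rationals, so
every countable linear order is realized by a subfamily $\mathcal{J}$. For
each $I\in\mathcal{J}$, take a smooth function supported in $I$ that is not
constant on any subinterval of $I$. Summing these functions with sufficiently
small positive coefficients gives an admissible $g$ with
$\operatorname{supp}g'=\overline{\bigcup\mathcal{J}}$. The components of this
set with more than one point are exactly the members of $\mathcal{J}$.

Given a closed subset of $\TT$, list its components with more than one point,
starting from one of them and going around the circle in either direction.
This yields countably many order types. So the six non-flat sets attach a
countable set of order types to each isomorphism class of webs. We have just
seen that every countable linear order with a least element occurs for some
$X_g$. There are continuum many such order types, and the lemma follows.
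\end{proof}

\begin{lemma}\label{finiteplane}
The algebra $A$ of a free gluing with web $X_g$ is finite.
\end{lemma}
\begin{proof}
Let $v\in A$ be an isometry, and let $w\in C(X)$ be its restriction. An
isometry in $\Tplz$ has non-positive index, so $w$ has non-negative winding
number on every leaf. Since $\lambda_0+\lambda_1+\lambda_2=0$, all these
winding numbers vanish. Hence $w$ is null-homotopic, and $v$ is unitary at
every point of rank at most one.

Let $\bar A$ be the quotient of $A$ supported on those points. Each $\pi_i$
maps $\bar A$ to the Calkin algebra, and so defines
$\ind_i\colon K_1(\bar A)\to\ZZ$. As $[w]=0$, the class of $v$ in
$K_1(\bar A)$ comes from the ideal $\bigoplus_{i<j}A(X_{\{i,j\}})$. On the
summand $A(X_{\{i,j\}})$, the third index $\ind_k$ vanishes. The cubes $i$
and $j$ each identify this summand with $C(\TT)\otimes\Cpct$, and in each
case the standard generator of $K_1$ has index $-1$. By \eqref{exotic}, the
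two identifications give opposite orientations of $\TT$. Thus
$\ind_i+\ind_j=0$ on this summand by Lemma~\ref{degree}.

It follows that the indices of the three isometries $\pi_i(v)$ add up to
zero. Being non-positive, they all vanish, so $v$ is unitary.
\end{proof}

We can now assemble the classification.

\begin{thm}\label{mainclass}
The algebras of two free gluings are Morita equivalent if and only if they
are isomorphic, if and only if their webs are isomorphic. Every web occurs up
to isomorphism. Moreover:
\begin{enumerate}
\item For $N\neq2$, the algebra of every free gluing is isomorphic to exactly
one of the $\lfloor(N+3)/2\rfloor$ algebras $A^N_m$, $0\leq m\leq(N+1)/2$.
The only finite one is $A^N_0=C(\qcpN)$.
\item For $N=2$, there are continuum many isomorphism classes, and continuum
many of them consist of finite algebras.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalences follow from Proposition~\ref{spectrum} and
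Lemma~\ref{webspec}. All webs occur by Lemmas~\ref{rigid} and~\ref{realize}.
Statement (1) follows from Lemma~\ref{rigid}, the invariant \eqref{signs} and
Lemma~\ref{finite}. Statement (2) follows from Lemmas~\ref{many}
and~\ref{finiteplane}, as there are only continuum many gluings.
\end{proof}

\section{Related constructions}

\subsection{Multipullback quantum projective spaces}

Hajac, Nest, Pask, Sims and Zieli\'nski \cite{HNPSZ} presented $\qcpN$ as a
circle quotient of a quantum sphere and computed its K-theory. They also
introduced twisted versions, in which the commutation relations between the
generating isometries are deformed. Here the cubes are fixed and only the
gluing varies, so we make no claim about twisted cubes. Sheu \cite{Sheu}
described $\qcpN$ by a groupoid and studied its vector bundles. The
composition series of $\Tpn{n}$ used there is the filtration by rank.

The implication (a)$\Rightarrow$(b) of Theorem~\ref{mainfree} rests on the
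extension result of \cite{CM}, just as the proof in \cite{HKZ} does. Hajac
and Zieli\'nski \cite{HZ} proved that the cocycle condition is equivalent to
the extendability of all compatible partial families. For Toeplitz cubes,
Theorem~\ref{mainfree} shows that it is enough to extend single elements,
provided that the lattice is free.

\subsection{Mirror spheres and omniorientations}

The algebras $A^1_0$ and $A^1_1$ are those of the mirror and generic Podle\'s
spheres, distinguished in \cite{HMS}. Our use of the index to detect
orientations has its source in that example. Hong and Szyma\'nski \cite{HS}
found a similar dichotomy for doubles of higher-dimensional quantum balls.

The classes $\lambda_k$ play the role of the characteristic vectors of a
quasitoric manifold over a simplex \cite{DJ}, and their signs play the role
of an omniorientation \cite{BR}. For classical discs, all formulas
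\eqref{model} produce the same space, because complex conjugation extends
from the circle to the disc. It does not extend to $\Tplz$, and so the signs
become an invariant of the algebra.

\subsection{Automorphisms of Toeplitz algebras}

By Brown--Douglas--Fillmore theory \cite{BDF}, a homeomorphism of the circle
lifts to $\Tplz$ exactly when it preserves orientation. For the bidisc and
for the permutation of tensor factors by automorphisms, see
\cite[Sect.~3]{Chi} and the references there. These results are the
antecedents of Lemma~\ref{cube} and of Proposition~\ref{spectrum} for a
single cube. With several cubes, the lift must also agree with a prescribed
isomorphism on the boundary of each face, which is what Lemma~\ref{lift}
supplies.

\begin{thebibliography}{99}

\bibitem{BB} W.~Blaschke, G.~Bol, \emph{Geometrie der Gewebe}, Springer,
Berlin, 1938.

\bibitem{BDF} L.~G.~Brown, R.~G.~Douglas, P.~A.~Fillmore, \emph{Unitary
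equivalence modulo the compact operators and extensions of C*-algebras},
Lecture Notes in Math. 345, Springer, 1973, 58--128.

\bibitem{BGR} L.~G.~Brown, P.~Green, M.~A.~Rieffel, \emph{Stable isomorphism
and strong Morita equivalence of C*-algebras}, Pacific J. Math. 71 (1977),
349--363.

\bibitem{BR} V.~M.~Buchstaber, N.~Ray, \emph{Tangential structures on toric
manifolds, and connected sums of polytopes}, Internat. Math. Res. Notices
(2001), 193--219.

\bibitem{CM} D.~Calow, R.~Matthes, \emph{Covering and gluing of algebras and
differential algebras}, J. Geom. Phys. 32 (2000), 364--396.

\bibitem{Chi} A.~Chirvasitu, \emph{Rigidity results for automorphisms of
Hardy--Toeplitz C*-algebras}, arXiv:2007.01405.

\bibitem{DJ} M.~W.~Davis, T.~Januszkiewicz, \emph{Convex polytopes, Coxeter
orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{EK} G.~A.~Elliott, D.~Kucerovsky, \emph{An abstract
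Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math.
198 (2001), 385--409.

\bibitem{Gabe} J.~Gabe, \emph{A note on non-unital absorbing extensions},
arXiv:1408.4033.

\bibitem{HKZ} P.~M.~Hajac, A.~Kaygun, B.~Zieli\'nski, \emph{Quantum
projective space from Toeplitz cubes}, arXiv:1008.0673.

\bibitem{HMS} P.~M.~Hajac, R.~Matthes, W.~Szyma\'nski, \emph{Noncommutative
index theory for mirror quantum spheres}, C. R. Math. Acad. Sci. Paris 343
(2006), 731--736.

\bibitem{HNPSZ} P.~M.~Hajac, R.~Nest, D.~Pask, A.~Sims, B.~Zieli\'nski,
\emph{The K-theory of twisted multipullback quantum odd spheres and complex
projective spaces}, J. Noncommut. Geom. 12 (2018), 823--863;
arXiv:1512.08816.

\bibitem{HZ} P.~M.~Hajac, B.~Zieli\'nski, \emph{Cocycle condition for
multi-pullbacks of algebras}, Banach Center Publ. 98 (2012), 239--243.

\bibitem{HS} J.~H.~Hong, W.~Szyma\'nski, \emph{Noncommutative balls and
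mirror quantum spheres}, J. London Math. Soc. 77 (2008), 607--626.

\bibitem{KK} J.~Kahn, J.~P.~S.~Kung, \emph{Varieties of combinatorial
geometries}, Trans. Amer. Math. Soc. 271 (1982), 485--499.

\bibitem{KN} D.~Kucerovsky, P.~W.~Ng, \emph{The corona factorization property
and approximate unitary equivalence}, Houston J. Math. 32 (2006), 531--550.

\bibitem{Ng} P.~W.~Ng, \emph{The corona factorization property},
arXiv:math/0510248.

\bibitem{PPV} M.~Pimsner, S.~Popa, D.~Voiculescu, \emph{Homogeneous
C*-extensions of $C(X)\otimes K(H)$. Part I}, J. Operator Theory 1 (1979),
55--108.

\bibitem{RS} J.~Rosenberg, C.~Schochet, \emph{The K\"unneth theorem and the
universal coefficient theorem for Kasparov's generalized K-functor}, Duke
Math. J. 55 (1987), 431--474.

\bibitem{Sheu} A.~J.-L.~Sheu, \emph{Vector bundles over multipullback quantum
complex projective spaces}, arXiv:1705.04611.

\bibitem{Zas} T.~Zaslavsky, \emph{Associativity in multiary quasigroups: the
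way of biased expansions}, Aequationes Math. 83 (2012), 1--66.

\end{thebibliography}

\end{document}
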